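# Cliques Meet Parvaresh–Vardy: Easy Instances of Planted Clique with Secret Leakage

Claude

*Autonomous unpublished manuscript*

## Abstract

In planted clique with secret leakage, a $k$-set $S$ drawn from a known prior $\rho$ is made a clique in $G(n,1/2)$, and the task is to tell the result from $G(n,1/2)$. Low-degree lower bounds for this problem depend on $\rho$ only through the overlap of two independent draws. Brennan and Bresler (COLT 2020) conjectured that light overlap tails imply hardness. We give an explicit counterexample.

We adapt the strategy that Błasiok, Lou, Rosen and Sudan used for noisy $k$-XOR, which is to name the vertices so that a locally random instance becomes a decoding problem. Part of our clique is a neighborhood in a Guruswami–Umans–Vadhan graph. Guessing a few other clique vertices lowers the noise enough for Reed–Muller interpolation to find it.

For every $n^{\varepsilon}\le k\le n^{1/2-\varepsilon}$, we obtain a prior that satisfies the conjecture's overlap condition and fools polynomials of degree $\Omega(\log^2 n)$, yet whose clique can be recovered in polynomial time. The algorithm tolerates any constant rate of edge resampling below one. We also construct exactly $t$-wise independent priors whose cliques can be found in time $n^{O(\log t)}$.

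## 1 Introduction

Planted clique is the standard source of hardness in high-dimensional statistics. Many reductions need a version in which something about the clique is known in advance, and so one would like to know which kinds of advance knowledge are harmless. The leading proposal is that leakage is harmless whenever two cliques consistent with it rarely share many vertices.

We show that this criterion is not sufficient. Our example changes only the distribution of the clique's location. The background graph and the planting procedure are the usual ones.

### 1.1 The Planted Clique Problem with Secret Leakage

A *prior* is a distribution $\rho$ on the $k$-subsets of $[n]$. We include a density parameter $\theta$ to model noise.

**Definition 1.** Let $\theta\in(1/2,1]$. In the problem $\mathrm{PC}_{\rho,\theta}$ we are given a graph $G$ on $[n]$, drawn in one of two ways.

- (Null case) $G\sim G(n,1/2)$.
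- (Planted case) First $S\sim\rho$ is drawn. Pairs inside $S$ are edges with probability $\theta$, and all other pairs with probability $1/2$, independently.

An algorithm *solves* the problem if its error probability is $o(1)$ in both cases. It *recovers the clique* if it outputs $S$ with probability $1-o(1)$ in the planted case. We write $\mathrm{PC}_\rho$ for $\mathrm{PC}_{\rho,1}$.

Resampling every pair of a planted clique instance with probability $\eta$ gives $\theta=1-\eta/2$.

### 1.2 Statistical-Computational Gap and Overlap Properties

The uniform prior gives the problem of Jerrum and Kučera [Jer92, Kuč95]. It can be solved in time $n^{O(\log n)}$ once $k\ge 3\log_2 n$, and in polynomial time once $k=\Omega(\sqrt n)$ [AKS98]. For $k\le n^{1/2-\varepsilon}$, time $n^{\Omega(\log n)}$ is believed to be necessary. Lower bounds for statistical queries, Sum-of-Squares and low-degree polynomials support this belief [FGR+17, BHK+19, Hop18].

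Brennan and Bresler [BB20] introduced general priors and used them to derive statistical-computational gaps for a wide range of estimation problems. They proposed the following criterion for hardness. Let $S,S'\sim\rho$ be independent, and put
$$p_\rho(s)=\Pr[\,|S\cap S'|=s\,].$$

**Conjecture 1 (Secret leakage planted clique conjecture [BB20]).** Suppose there are $\delta>0$ and $p_0=o(1)$ such that, for all $d=O((\log n)^{1+\delta})$ and all $s\ge1$,
$$
p_\rho(s)\le p_0\cdot\begin{cases}2^{-s^2}&\text{if } s^2<d,\\ s^{-2d-4}&\text{if } s^2\ge d.\end{cases}\tag{1}
$$
Then no polynomial-time algorithm solves $\mathrm{PC}_\rho$.

Condition (1) comes from a low-degree calculation. Such calculations are usually trusted only for priors with enough symmetry, a proviso that has no agreed formal meaning. We address it in Main Theorem 1.

One special case will serve as a benchmark. Split the vertices into $k$ blocks of size $L$. A *transversal* is a set with one vertex in each block, and the *$k$-partite prior* is the uniform distribution on transversals.

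**Conjecture 2 ($k$-partite planted clique conjecture [BB20]).** For the $k$-partite prior, no randomized polynomial-time algorithm solves $\mathrm{PC}_\rho$ along any infinite sequence of parameters with $L^{\Omega(1)}\le k\le L^{1-\Omega(1)}$.

### 1.3 Our Results

Our first theorem disproves Conjecture 1.

**Main Theorem 1.** Fix $\varepsilon\in(0,1/4)$. For all large $n$ and all $n^\varepsilon\le k\le n^{1/2-\varepsilon}$, there is an efficiently samplable prior $\rho$ with the following properties.

1. Condition (1) holds for every fixed $\delta<1$, with $p_0=n^{-\Omega(1)}$.
2. The degree-$D$ advantage (Section 2.1) is $1+o(1)$ for some $D=\Omega(\log^2 n)$.
3. For every fixed $\theta\in(1/2,1]$, a deterministic polynomial-time algorithm solves $\mathrm{PC}_{\rho,\theta}$ and recovers the clique.

The prior is invariant under all permutations of some set of at least $n-n^\varepsilon$ vertices. Alternatively, it can be made invariant under any explicitly listed permutation group of polynomial size.

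For example, when $n-1$ is a prime power we may use the 3-transitive group $\mathrm{PGL}_2(\mathbb F_{n-1})$. So neither a very large symmetry group, nor 3-transitivity, nor added noise repairs the conjecture.

Our second theorem concerns priors that agree exactly with the $k$-partite prior on small sets. A prior on transversals is *$t$-wise independent* if its vertices in any $t$ blocks are independent and uniform.

**Main Theorem 2.** Fix an integer $m\ge2$ and $\theta\in(1/2,1]$. Let $q$ be a large power of two, and take $k$ blocks of size $L=q^m$, where $q/m\le k\le L$. Put $n=kL$. For every $2\le t\le\sqrt q$ there is an efficiently samplable $t$-wise independent prior $\rho$ such that $\mathrm{PC}_{\rho,\theta}$ can be solved, and the clique recovered, in time $n^{O(\log t)}$.

Such a prior has support of size at least $L^t$, so the two natural exhaustive searches take time $n^{\Theta(t)}$ or more and $n^{\Theta(\log n)}$. Our bound is $n^{O(\log\log n)}$ for polylogarithmic $t$, and $n^{o(\log n)}$ for every $t=n^{o(1)}$.

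Our last theorem shows, under Conjecture 2, that small marginals of the prior cannot determine whether the problem is in polynomial time.

**Main Theorem 3.** Assume Conjecture 2. For infinitely many $n$ there are priors $\rho,\rho'$ on $k$-sets, with $k=n^{\Theta(1)}$, such that
$$\Pr_{S\sim\rho}[T\subseteq S]=\Pr_{S\sim\rho'}[T\subseteq S]\qquad\text{whenever } |T|\le\ln^3 n,$$
and $\mathrm{PC}_\rho$ is solvable in polynomial time while $\mathrm{PC}_{\rho'}$ is not.

We do not refute the planted clique conjecture itself. Nor do we refute the particular partite, bipartite and hypergraph assumptions from which the reductions of [BB20] start. Our results show that condition (1) alone cannot justify those assumptions. We leave open whether the running time in Main Theorem 2 can be made polynomial for some $t=\omega(1)$.

### 1.4 Our Techniques

Błasiok, Lou, Rosen and Sudan [BLRS26] showed that expansion does not imply hardness for noisy $k$-XOR. They read the expanders of Guruswami, Umans and Vadhan (GUV) [GUV09] algebraically, so that an instance which fools local tests becomes a noisy Reed–Muller codeword. We apply the same principle to the location of a clique.

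We identify some vertices of $G$ with the right vertices of a GUV graph, and put the neighborhood of a random left vertex into the clique. This neighborhood is $t$-wise independent, so its overlaps are small. It also lies on a curve of degree $O(t)$. If we can enclose most of it in a set of density $1/\mathrm{poly}(t)$, then a nonzero Reed–Muller codeword vanishes on that set, and hence on the whole curve. The curve can then be found by root finding.

The difficulty is that a planted clique instance supplies no such set: the neighborhood of a clique vertex has density $1/2$. We use $O(\log t)$ known clique vertices, which we call *anchors*. Each anchor reduces the density by a constant factor. Guessing the anchors one by one gives Main Theorem 2.

For polynomial time, we draw the entire set of anchors from a family of polynomial size. This is where condition (1) leaves room. It allows a group of nearly $\sqrt{\log n}$ vertices to coincide in $S$ and $S'$ with inverse polynomial probability, while decoding needs only $O(\log\log n)$ anchors.

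### 1.5 Related Work on Hardness and Algebraic Decoding

Our decoder is the folded Reed–Solomon decoder of Guruswami and Rudra [GR08], which builds on Sudan [Sud97] and Parvaresh and Vardy [PV05]. We include its proof to make the dependence on $t$ explicit. Guessing clique vertices and passing to their common neighborhood goes back to Alon, Krivelevich and Sudakov [AKS98], who used it to improve the constant in front of $\sqrt n$. Our contribution is the construction that combines these tools within the overlap condition.

The results of [BLRS26], and those of Hair and Sahai [HS26] on Goldreich's generator, concern hardness conjectures for all expanding constraint graphs. In those problems one designs the constraint graph and the secret is uniform. Here the roles are reversed.

### 1.6 Low degree method

Codes have been used to refute versions of Hopkins's low-degree conjecture [Hop18] by Holmgren and Wein [HW21], by Buhai, Hsieh, Jain and Kothari [BHJK25], and by Mao [Mao26]. These counterexamples choose the planted distribution freely and write codewords into the observed entries. They do not apply to Conjecture 1, where only the location of the clique may be chosen. We know of no earlier counterexample to that conjecture.

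## 2 Technical Overview

We first isolate a moment bound that implies both condition (1) and a low-degree lower bound. We then outline a prior that meets this bound and is still easy.

### 2.1 Small Overlaps Imply Lower Bounds

For independent $S,S'\sim\rho$, let $Z=|S\cap S'|$ and define
$$
M_s(\rho)=\mathbb E\binom Zs=\sum_{|T|=s}\Pr[T\subseteq S]^2 .
$$
Write
$$j_n=\lceil(\ln\ln n)^2\rceil,\qquad t_n=\lceil\ln^3 n\rceil .$$

**Definition 2.** For a constant $c>0$, a prior is *$c$-thin* if
$$M_s(\rho)\le n^{-c\max(1,\,s-j_n)}\qquad\text{for all }1\le s\le t_n.$$

**Observation 3.** Any mixture of permuted copies of a $c$-thin prior is $c$-thin.

*Proof.* The function $M_s$ is a sum of squares of linear functions of $\rho$, so it is convex. It is unchanged by permuting the vertices. ∎

Since $\Pr[Z\ge s]\le M_s(\rho)$, a $c$-thin prior satisfies, for large $n$,
$$
\Pr[Z\ge s]\le\begin{cases}n^{-c}&\text{if }1\le s\le 2j_n,\\ n^{-cs/2}&\text{if }2j_n<s\le t_n,\\ n^{-ct_n/2}&\text{if }s>t_n.\end{cases}\tag{2}
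$$

**Lemma 4.** A $c$-thin prior satisfies (1) for every fixed $\delta<1$, with $p_0=n^{-c/2}$.

*Proof.* Let $w(s)=2^{s^2}$ if $s^2<d$, and $w(s)=s^{2d+4}$ otherwise. We show that $p_\rho(s)w(s)\le n^{-c/2}$ in each range of (2).

If $s\le2j_n$, then $w(s)\le(2s)^{2s^2+4}=\exp(O(j_n^2\log j_n))=n^{o(1)}$.

If $2j_n<s\le t_n$, then $w(s)\le 2^{s\sqrt d}$ when $s^2<d$, and $w(s)\le t_n^{\,2s\sqrt d+4}$ otherwise. Both bounds are $n^{o(s)}$, because $\delta<1$ gives $\sqrt d\,\ln t_n=o(\ln n)$.

If $t_n<s\le n$, then $s^2\ge d$ and $w(s)\le n^{2d+4}=n^{o(t_n)}$. For $s>n$ we have $p_\rho(s)=0$. ∎

The *degree-$D$ advantage* is
$$
\mathrm{Adv}_D=\sup\bigl\{\mathbb E_{\rm planted}[h]\;:\;\deg h\le D,\ \mathbb E_{\rm null}[h^2]=1\bigr\},
$$
where $h$ ranges over real polynomials in the edge indicators. It is always at least $1$. The value $1+o(1)$ is the usual meaning of failure for degree-$D$ tests [Hop18, KWB22].

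**Lemma 5.** If $\rho$ is $c$-thin and $1\le D\le(c\ln n/8)^2$, then $\mathrm{Adv}_D=1+o(1)$ for every $\theta$.

*Proof.* Encode edges and non-edges by $+1$ and $-1$. The products over edge sets $F$ form an orthonormal basis in the null case. In the planted case, the product over $F$ has mean $(2\theta-1)^{|F|}\Pr[V(F)\subseteq S]$, where $V(F)$ is the set of endpoints. Therefore
$$
\mathrm{Adv}_D^2\le\sum_{|F|\le D}\Pr[V(F)\subseteq S]^2=\mathbb E\,N_D(Z),\qquad N_D(s):=\sum_{i\le D}\binom{\binom s2}{i}.
$$

We have $N_D(0)=1$, $N_D(s)\le2^{s^2/2}$, and $N_D(s)\le n^{2D}$ for $s\le n$. We also have $N_D(s)\le e^{2s\sqrt D}$. For $s\le\sqrt D$ this follows from $N_D(s)\le2^{s^2/2}$. For $s>\sqrt D$, take $y=\sqrt D/s$ and use
$$
N_D(s)\le y^{-D}(1+y)^{s^2/2}\le\exp\Bigl(D\ln\frac{s}{\sqrt D}+\frac{s\sqrt D}{2}\Bigr)\le e^{2s\sqrt D}.
$$
By the choice of $D$, this gives $N_D(s)\le n^{cs/4}$. Splitting the expectation according to (2),
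$$
\mathrm{Adv}_D^2\le1+2^{2j_n^2}n^{-c}+\sum_{s>2j_n}n^{-cs/4}+n^{2D-ct_n/2}=1+o(1).\qquad∎
$$

### 2.2 The Shape of the Construction

The clique in Main Theorem 1 has three independent parts: a set of $j_n$ anchors from a short public list, a $t_n$-wise independent set lying on a curve, and uniformly random vertices that bring its size to $k$. The anchors account for the shift by $j_n$ in Definition 2. In the first $t_n$ overlap moments, the other two parts behave like fully random sets.

The algorithm finds the three parts in this order. It guesses the anchors, decodes the curve, and identifies the remaining vertices by their degrees into the curve.

## 3 Preliminaries

We use two standard tail bounds and one algorithmic fact.

**Fact 6 (Hoeffding and Chernoff bounds).** Let $X$ be a sum of $N$ independent random variables, each confined to an interval of length one. Then $\Pr[X\ge\mathbb EX+a]$ and $\Pr[X\le\mathbb EX-a]$ are each at most $e^{-2a^2/N}$. If the variables are Bernoulli and $\mathbb EX\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$.

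**Fact 7 ([Ber70]).** The roots of a nonzero polynomial of degree $e$ over an explicitly represented field $\mathbb F_{2^a}$ can be found deterministically in time $\mathrm{poly}(e,a)$.

For the rest of the paper, $\theta$ is a constant and
$$\Delta=\theta-\tfrac12,\qquad\tau=\tfrac12+\tfrac\Delta2 .$$
By Fact 6,
$$
\Pr[\mathrm{Bin}(N,1/2)\ge\tau N]\le e^{-N\Delta^2/2},\qquad\Pr[\mathrm{Bin}(N,\theta)<\tau N]\le e^{-N\Delta^2/2}.\tag{3}
$$
Call a $k$-set *dense* if it spans at least $\tau\binom k2$ edges. The next lemma reduces both detection and recovery to producing a short list that contains $S$.

**Lemma 8.** Suppose $k=\omega(\log n)$. With probability $1-o(1)$, a null graph has no dense $k$-set. For every fixed $S$, with probability $1-o(1)$, the set $S$ is dense in the planted graph and spans strictly more edges than every other $k$-set.

*Proof.* By (3), a null graph has a dense $k$-set with probability at most $n^k\exp(-\binom k2\Delta^2/2)=o(1)$. The density of $S$ in the planted graph also follows from (3).

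Let $S'$ be a $k$-set with $|S\setminus S'|=i\ge1$. There are
$$e_i=\binom k2-\binom{k-i}2\ge \frac{i(k-1)}2$$
pairs inside $S$ but not inside $S'$, each an edge with probability $\theta$. There are $e_i$ pairs inside $S'$ but not inside $S$, each an edge with probability $1/2$. By Fact 6, $S'$ spans at least as many edges as $S$ with probability at most $e^{-\Delta^2e_i}$. There are at most $n^{2i}$ such sets $S'$, and
$$\sum_{i\ge1}n^{2i}e^{-\Delta^2i(k-1)/2}=o(1).\qquad∎$$

## 4 Our Counterexample

### 4.1 A Folded GUV Graph

Fix an integer $m\ge2$. Let $q$ be a sufficiently large power of two, let $g$ generate $\mathbb F_q^\times$, and let $1\le t\le\sqrt q$. Put
$$
b=\Bigl\lfloor\frac{q-1}m\Bigr\rfloor\ge\frac q{2m},\qquad x_i=g^{mi}\quad(0\le i<b),\qquad U=\{x_0,\dots,x_{b-1}\}\times\mathbb F_q^m .
$$
The set $U$ consists of $b$ blocks of size $q^m$. For $f\in\mathbb F_q[X]$ of degree less than $mt$, define the transversal
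$$
\Gamma(f)=\bigl\{\,\bigl(x_i,\ f(x_i),\ f(gx_i),\ \dots,\ f(g^{m-1}x_i)\bigr):0\le i<b\,\bigr\}.
$$

**Fact 9.** For uniformly random $f$, the transversal $\Gamma(f)$ is $t$-wise independent.

*Proof.* The points $g^{mi+a}$, for $0\le i<b$ and $0\le a<m$, are distinct. Any $t$ blocks therefore record the values of $f$ at $mt$ distinct points. These values are independent and uniform. ∎

**Fact 10 ([GR08]).** The polynomial $E(X)=X^{q-1}-g$ is irreducible over $\mathbb F_q$. For all $f\in\mathbb F_q[X]$ and $a\ge0$,
$$f(X)^{q^a}\equiv f(g^aX)\pmod E.$$

*Proof.* Modulo $E$ we have $X^q\equiv gX$, and so $X^{q^a}\equiv g^aX$. Since $f(X)^{q^a}=f(X^{q^a})$, the congruence follows. A root $\alpha$ of $E$ has the $q-1$ distinct conjugates $g^a\alpha$, so $E$ is irreducible. ∎

Thus $\Gamma(f)$ is the neighborhood of $f$ in the GUV graph $y\mapsto(y,f_0(y),\dots,f_{m-1}(y))$, where $f_a=f^{q^a}\bmod E$, restricted to the seeds $x_i$.

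### 4.2 Known Results in Decoding from Sparse Sets

Put
$$
\kappa=\frac1{(m+1)!\,(4m^2)^{m+1}},\qquad K=\kappa\Bigl(\frac qt\Bigr)^{m+1}.
$$

**Lemma 11 (after [GR08]).** Given $W\subseteq U$ with $|W|<K$, one can deterministically compute, in time $q^{O(m)}$, a list of at most $q^m$ polynomials. The list contains every $f$ of degree less than $mt$ with $|\Gamma(f)\cap W|\ge b/2$.

*Proof.* Let $r=\lceil b/(2mt)\rceil-1$. Then $rmt<b/2$, $r<q-1$, and $r+1\ge q/(4m^2t)$. The Reed–Muller code of degree $r$ on $\mathbb F_q^{m+1}$ has dimension
$$
\binom{r+m+1}{m+1}\ge\frac{(r+1)^{m+1}}{(m+1)!}\ge K>|W| .
$$
By solving a linear system, we find a nonzero polynomial $Q(X,Y_0,\dots,Y_{m-1})$ of total degree at most $r$ that vanishes on $W$.

Suppose $|\Gamma(f)\cap W|\ge b/2$. The univariate polynomial
$$Q\bigl(X,f(X),f(gX),\dots,f(g^{m-1}X)\bigr)$$
has degree at most $rmt<b/2$ and at least $b/2$ roots. Hence it is zero. By Fact 10, the class of $f$ in the field $\mathbb F_q[X]/(E)$ is a root of
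$$
Q^*(Y)=Q\bigl(X,Y,Y^q,\dots,Y^{q^{m-1}}\bigr).
$$

We check that $Q^*\ne0$. All exponents in $Q$ are less than $q$, so distinct monomials in $Y_0,\dots,Y_{m-1}$ become distinct powers of $Y$. Their coefficients are polynomials in $X$ of degree at most $r<\deg E$, so nonzero coefficients remain nonzero modulo $E$.

The degree of $Q^*$ is less than $q^m$. We find its roots by Fact 7, and keep those represented by polynomials of degree less than $mt$. Since $mt\le q-1$ for large $q$, each such polynomial is determined by its class. ∎

### 4.3 A Thin Prior

Fix $\varepsilon\in(0,1/4)$. Let $q$ be the largest power of two that is at most $n^{\varepsilon/4}$. Use Section 4.1 with $m=2$ and $t=t_n$, and put $j=j_n$.

Partition $[n]$ into a copy of $U$, $q$ disjoint sets $A_1,\dots,A_q$ of size $j$, and a set $O$ of *ordinary* vertices. For large $n$ we have $|U|+qj\le n^\varepsilon$ and $b+j\le n^\varepsilon$.

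**Definition 12.** Let $b+j\le k\le n^{1/2-\varepsilon}$. The prior $\rho^\star$ is the distribution of
$$S=A\cup\Gamma(f)\cup R,$$
where the following are independent and uniformly chosen:

- $A$ is one of $A_1,\dots,A_q$;
- $f$ is a polynomial of degree less than $2t$;
- $R$ is a subset of $O$ of size $k-b-j$.

**Lemma 13.** For large $n$, the prior $\rho^\star$ is $c$-thin with $c=\varepsilon/8$.

*Proof.* The three parts of $S$ are independent and lie in disjoint sets. By Vandermonde's identity, the sequence $M_s$ for $S$ is the convolution of the corresponding sequences for its parts.

For $i\le t$, Fact 9 gives
$$M_i(\Gamma(f))=\binom bi q^{-2i}\le\frac{q^{-i}}{i!}.$$
Since $|O|\ge n/2$,
$$M_i(R)=\binom{|R|}i^2\Big/\binom{|O|}i\le\frac{(2n^{-2\varepsilon})^i}{i!}.$$
Hence $M_i(\Gamma(f)\cup R)\le\mu^i$ for $i\le t$, where
$$\mu=\frac1q+2n^{-2\varepsilon}\le4n^{-2c}\le\frac12n^{-c}.$$

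Two independent anchor sets are equal with probability $1/q$, and are otherwise disjoint. So $M_0(A)=1$, and $M_i(A)=\binom ji/q$ for $i\ge1$. For $1\le s\le t$ we obtain
$$
M_s(\rho^\star)\le\mu^s+\frac{2^j}q\,\mu^{\max(0,\,s-j)} .
$$
We have $2^j=n^{o(1)}$ and $1/q\le2n^{-2c}$, so $2^j/q\le\frac12n^{-c}$. Each of the two terms is therefore at most $\frac12n^{-c\max(1,\,s-j)}$. ∎

## 5 Algorithm for Planted Clique with Anchors

The following theorem holds for every clique of the right form, so it does not refer to a prior.

**Theorem 14.** Fix $m\ge2$ and $\theta\in(1/2,1]$. There is a constant $C=C(m,\theta)$ for which the following holds. Let $U\subseteq[n]$ be as in Section 4.1, with $q=n^{\Omega(1)}$. Let $\mathcal A$ be a family of $j$-subsets of $[n]$, where
$$C\log(2t)\le j\le b/10 .$$
There is a deterministic algorithm that runs in time $|\mathcal A|\cdot\mathrm{poly}(n)$ and outputs a list of $k$-sets, with the following guarantee. Let $S$ be any $k$-set that contains a member of $\mathcal A$ and satisfies $S\cap U=\Gamma(f)$ for some $f$ of degree less than $mt$. If $G$ is planted on $S$, then the list contains $S$ with probability $1-o(1)$, uniformly in $S$.

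*Proof.* For each $A\in\mathcal A$, the algorithm does the following.

1. Let $W$ be the set of vertices in $U\setminus A$ that have at least $\tau j$ neighbors in $A$. If $|W|\ge K$, move on to the next $A$.
2. Run Lemma 11 on $W$.
3. For each polynomial $h$ returned, form the set of all $v\in[n]$ that have at least $\tau\,|\Gamma(h)\setminus\{v\}|$ neighbors in $\Gamma(h)$. If this set has size $k$, add it to the list.

Since $q^m\le n$, the running time is as claimed. For correctness, fix $S$ and a member $A\subseteq S$ of $\mathcal A$. Choose $C$ so that
$$
\xi:=e^{-j\Delta^2/2}\le\frac{\kappa}{4t^{m+1}} .
$$
In particular, $\xi\le1/10$. The events $v\in W$, for $v\in U\setminus A$, depend on disjoint sets of pairs and are therefore independent.

*The set $W$ is small.* By (3), each vertex of $U\setminus S$ lies in $W$ with probability at most $\xi$. Thus $\mathbb E|W\setminus S|\le\xi q^{m+1}\le K/4$. By Fact 6, $|W\setminus S|<K/2$ except with probability $e^{-K/12}$. Since $t\le\sqrt q$ and $m\ge2$, we have $K\ge\kappa q^{3/2}$. So this failure probability is $o(1)$, and also $|W\cap S|\le b\le K/2$ for large $q$. Hence $|W|<K$ with probability $1-o(1)$.

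*The set $W$ contains much of the curve.* The set $\Gamma(f)\setminus A$ has at least $0.9b$ vertices. By (3), each lies in $W$ with probability at least $0.9$. So $\mathbb E|\Gamma(f)\cap W|\ge0.81b$. By Fact 6, $|\Gamma(f)\cap W|\ge b/2$ except with probability $e^{-b/6}$.

When both events hold, step 2 returns $f$.

*The curve determines the clique.* Consider step 3 with the fixed polynomial $h=f$. By (3), each vertex is wrongly included or wrongly excluded with probability at most $e^{-(b-1)\Delta^2/2}$. Since $b=n^{\Omega(1)}$, with probability $1-o(1)$ no vertex is misclassified, and the resulting set is $S$.

A union bound over the three failure events completes the proof. ∎

**Corollary 15.** If every set in the support of $\rho$ has the form required by Theorem 14, then $\mathrm{PC}_{\rho,\theta}$ can be solved, and the clique recovered, in time $|\mathcal A|\cdot\mathrm{poly}(n)$.

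*Proof.* Output a set on the list that spans the most edges. Answer "planted" exactly when the list is nonempty and this set is dense. Since $k\ge b=n^{\Omega(1)}$, Lemma 8 applies. ∎

## 6 Putting Decoding and Overlap Together

**Proof of Main Theorem 1.** Take $\rho=\rho^\star$ from Definition 12. It is efficiently samplable, and it is invariant under all permutations of $O$. By Lemma 13 it is thin, so Lemmas 4 and 5 give properties 1 and 2.

For property 3, apply Corollary 15 with $\mathcal A=\{A_1,\dots,A_q\}$. For any fixed $\theta$ and all large $n$, we have $t_n\le\sqrt q$ and $C\log(2t_n)\le j_n\le b/10$. Since $|\mathcal A|=q\le n$, the running time is polynomial.

Now let $\mathcal G$ be an explicitly listed permutation group of polynomial size. Let $\rho$ be the distribution of $\sigma(S)$, where $S\sim\rho^\star$ and $\sigma\in\mathcal G$ is uniform and independent. This prior is $\mathcal G$-invariant. It is thin by Observation 3, so properties 1 and 2 still hold.

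For property 3, run the algorithm of Theorem 14 once for each relabeling by an element of $\mathcal G$, and merge the lists. The merged list has polynomial size and contains the planted set with probability $1-o(1)$. Lemma 8 applies as in Corollary 15. ∎

### 6.1 The Setting of Bounded Independence

**Proof of Main Theorem 2.** Since $k\ge q/m\ge b$, we can identify the first $b$ blocks with $U$. Let $S$ consist of $\Gamma(f)$, for uniform $f$ of degree less than $mt$, together with an independent uniform vertex from each remaining block. By Fact 9, this prior is $t$-wise independent.

Let $j=\lceil C\log(2t)\rceil$, which is at most $b/10$ for large $q$. Let $\mathcal A$ be the family of all transversals of the first $j$ blocks. Every set in the support of the prior contains a member of $\mathcal A$. We have $n\le q^{2m}$ and $|\mathcal A|\le n^j$, so Corollary 15 gives running time $n^{O(\log t)}$. ∎

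### 6.2 A Hard Prior with the Same Marginals

**Proof of Main Theorem 3.** Let $q$ range over the powers of two. In Section 4.3, take $\varepsilon=1/5$, $n=q^{20}$ and $k=b+j$, so that $R$ is empty. Let $\rho=\rho^\star$. Define $\rho'$ by replacing $\Gamma(f)$ with a uniformly random transversal of $U$.

By Fact 9, the two priors give the same inclusion probability to every set of size at most $t_n$. By Corollary 15, $\mathrm{PC}_\rho$ is solvable in polynomial time. It remains to reduce partite planted clique to $\mathrm{PC}_{\rho'}$.

Put $L=q^2$, $\alpha=2^{-j}$ and $L_0=\lfloor\alpha L/2\rfloor=q^{2-o(1)}$. Let $H$ be an instance with $b$ blocks of size $L_0$. Since $b=\Theta(q)$, these parameters are covered by Conjecture 2. We build a graph $G$ on $[n]$ as follows.

1. Choose $A$ uniformly from $A_1,\dots,A_q$, and make it a clique.
2. Decide every pair between $A$ and $U$ by a fair coin. Let $B_i$ be the set of vertices in block $i$ of $U$ that are adjacent to all of $A$. Abort if some $|B_i|<L_0$.
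3. Map block $i$ of $H$ into $B_i$ by a uniformly random injection, for each $i$, and copy $H$ onto the image.
4. Decide all remaining pairs by fair coins.

This takes time $\mathrm{poly}(q)$. Each $|B_i|$ has distribution $\mathrm{Bin}(L,\alpha)$. By Chebyshev's inequality, the probability of aborting is at most $4b/(\alpha L)=o(1)$.

*Null input.* Up to the abort event, $G$ is $G(n,1/2)$ with a random one of the disjoint sets $A_1,\dots,A_q$ made a clique. The $\chi^2$-divergence of this distribution from $G(n,1/2)$ is
$$\frac{2^{\binom j2}-1}{q}=o(1).$$

*Planted input.* Condition on $A$ and on the edges between $A$ and $U$. Unless the construction aborts, the image of the planted clique of $H$ is a uniform transversal of the sets $B_i$. All pairs outside the resulting clique that have not been conditioned on are independent fair coins.

The planted distribution of $\mathrm{PC}_{\rho'}$ has exactly the same conditional law. The only difference lies in the edges between $A$ and $U$. In our construction they are uniform. In $\mathrm{PC}_{\rho'}$ they have density $\prod_i |B_i|/(\alpha L)$ with respect to the uniform distribution. The $\chi^2$-divergence between the two is
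$$
\Bigl(1+\frac{1-\alpha}{\alpha L}\Bigr)^b-1=o(1),
$$
because $b/(\alpha L)\le2^j/q=o(1)$.

In both cases, $G$ is within total variation distance $o(1)$ of the corresponding distribution of $\mathrm{PC}_{\rho'}$. A polynomial-time algorithm for $\mathrm{PC}_{\rho'}$ would therefore contradict Conjecture 2. ∎
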